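# The Structure Function $F_L$ at Threshold beyond the Third Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the complete next-to-leading logarithmic threshold exponent of the quark coefficient function for the longitudinal structure function $F_L$ in deep-inelastic scattering. At large Mellin $N$, the ratio $F_L/F_2$ is a matrix element of the exponential of a symmetric quark–gluon evolution kernel. The three-loop term that has obstructed a standard exponentiation is reproduced as the variance of this kernel. We calculate its third cumulant. Together with the known three-loop result, this fixes the fourth tower of large-$x$ logarithms, $\alpha_s^n\ln^{2n-5}(1-x)$, for all $n$ and all colour factors. For a large number of colours we also obtain the next-to-next-to-leading logarithmic exponent and the fifth tower.

---

Near the elastic limit $x\to1$, the coefficient functions of inclusive deep-inelastic scattering (DIS) are dominated by double logarithms of $1-x$. These functions have been calculated through three loops [1,2]. At four loops the non-singlet splitting functions are now complete [3], and the $n_f^2$ and $n_f^3$ parts of the non-singlet coefficient functions are available [4]. For $F_2$, the soft-gluon exponentiation [5] supplies a long series of logarithms at every higher order. Much less is known for $F_L$, which is suppressed by one power of $1-x$.

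Moch and Vogt [6] obtained the three highest logarithms of the quark coefficient function for $F_L$ from a conjecture on its physical evolution kernel. They found that the next-to-leading logarithmic (NLL) exponent contains a term proportional to $(C_A-2C_F)^2$ with no analogue for $F_2$. This left the next Taylor coefficient of that exponent undetermined, and with it the fourth tower of logarithms. Related work on physical kernels [7] and on the $D$-dimensional structure functions [8] has covered other channels and higher powers of $1-x$. To our knowledge, the all-order results for $F_L$ still stop at three towers.

In this letter we derive the whole NLL exponent and the fourth tower, building on the following work. A factorization of $F_L$ with a new jet function and a single new anomalous dimension was proposed by Akhoury, Sotiropoulos and Sterman [9]. Hagiwara and Kirilin [10] identified the relevant quark–gluon operator, in its local form, for the longitudinal part of the thrust distribution. Jet functions that depend on momentum fractions appear in the recent analysis of off-diagonal DIS [11] in soft-collinear effective theory (SCET). The one-loop renormalization [12] and matching [13,14] of the operator are also known. Our factorization step uses the power counting of SCET and has the status usual for such arguments. The remaining steps are explicit calculations.

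We use the $\overline{\rm MS}$ scheme with both scales set to $Q^2$, and write

$$
a=\frac{\alpha_s(Q^2)}{4\pi},\qquad L=\ln\widetilde N=\ln N+\gamma_{\rm e},\qquad \Delta=C_A-2C_F ,
$$

so that $\Delta=1/n_c$ for SU($n_c$). Up to terms suppressed by a further power of $1-x$ or $1/N$, the non-singlet coefficient function and its Mellin transform are

$$
C_L(x)=\sum_{n\ge1}a^n\sum_{k=0}^{2n-2}\bar c^{(n)}_k\ln^k(1-x),\qquad
C_L(N)=\frac1N\sum_{n\ge1}a^n\sum_{k=0}^{2n-2}c^{(n)}_kL^k . \tag{1}
$$

The pure-singlet part does not contribute at this power. We define the exponentiation coefficients by

$$
C_L(N)=\frac{4C_Fa}{N}\,\exp\sum_{j\ge1}a^j\Big(g_{1j}L^{j+1}+g_{2j}L^j+g_{3j}\,aL^j+\dots+g_{0j}\Big). \tag{2}
$$

Beyond the lowest order we take three constants from the diagram calculations. The first is the two-loop constant, Eq. (14) of Ref. [6] at $\gamma_{\rm e}=0$, which gives

$$
g_{01}=\tfrac{19}{6}\beta_0-\big(\tfrac{47}{6}+2\zeta_2\big)C_F+\big(\tfrac13+4\zeta_2-6\zeta_3\big)\Delta . \tag{3}
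$$

The other two are $\bar c^{(3)}_1$ and $\bar c^{(3)}_0$, the $\ln(1-x)$ and constant terms of the exact three-loop result [1,2]. We keep these published numbers as symbols.

The resummation for $F_2$ [5,15] can be put in the form

$$
\ln C_2(N)=\int_0^L\!ds\,\Big[(L-s)\,A\big(a(s)\big)+B\big(a(s)\big)\Big]+N\text{-independent terms}. \tag{4}
$$

Here $a(s)$ is the coupling at the scale $Q^2e^{-s}$, $B=3C_Fa+O(a^2)$, and $A=\sum_nA_na^n$ is the cusp anomalous dimension. The coefficient $A_3$ is given in Ref. [16], and

$$
A_1=4C_F,\qquad A_2=\tfrac{20}{3}C_F\beta_0+\big(\tfrac{16}{3}-8\zeta_2\big)C_FC_A ,
$$

$$
\beta_0=\tfrac{11}{3}C_A-\tfrac23n_f,\qquad \beta_1=(5C_A+3C_F)\beta_0-7C_A^2-11C_AC_F .
$$

It therefore suffices to resum the ratio $R=NC_L/C_2$, which does not depend on the factorization scheme.

We work in the Breit frame, with the target along the light-like direction $\bar n$ and the final-state jet along $n$. The structure function $F_L$ is obtained by contracting both currents with $(n+\bar n)/2$. After the scale $Q^2$ is integrated out, the current becomes a series in $\lambda\sim N^{-1/2}$ of operators built from gauge-invariant collinear fields $\chi$ and ${\cal A}_\perp$ [14].

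At order $\lambda^0$ the only operator is $\bar\chi_n\gamma^\mu_\perp\chi_{\bar n}$. Its longitudinal projection vanishes identically. So does that of all its time-ordered products with power-suppressed terms of the Lagrangian.

At order $\lambda$, a transverse derivative or a field ${\cal A}_\perp$ is added in one of the two directions. On the target side this brings in an intrinsic transverse momentum or a second parton, and is of higher twist. On the jet side the derivative measures the total transverse momentum of the jet. That momentum is at most $O(\lambda^2Q)$, so this term belongs to the next order. Operators with a single gluon on the target side have an odd number of transverse indices at order $\lambda$ and couple only to transverse photons.

Apart from its charge conjugate, one operator remains:

$$
O(u)=\bar\chi_n\,\gamma_\perp\!\cdot{\cal A}_{n\perp}(u)\,\chi_{\bar n}. \tag{5}
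$$

The gluon carries the fraction $u$ of the jet momentum, and the quark carries $\bar u=1-u$.

Soft gluons are removed from the jet by $\chi_n\to Y\chi_n$ and ${\cal A}_n\to Y{\cal A}_nY^\dagger$. The product of jet fields in Eq. (5) then acquires the same Wilson line as $\bar\chi_n$ alone. Its vacuum correlator is a unit matrix in colour and, by chirality, parity and rotational invariance, is proportional to $\gamma\cdot n$. The target matrix element is hence the same quark distribution as for $F_2$. For the moments of $F_a/x$ this gives

$$
{\cal F}_2={\cal C}_\perp^2\,J_\perp\,q_{\rm ns},\qquad
{\cal F}_L=\frac1N\int_0^1\!du\,dv\;{\cal C}_\parallel(u)\,J_\parallel(u,v)\,{\cal C}_\parallel(v)\;q_{\rm ns}. \tag{6}
$$

The matching coefficients ${\cal C}$ depend on $Q^2/\mu^2$, and the Laplace-transformed jet functions $J$ on $Q^2/(\widetilde N\mu^2)$. The factor $1/N$ arises because the two gluon fields raise the dimension of the jet correlator by two.

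In other power-suppressed channels, such convolutions diverge at an endpoint. The matching coefficient there has a pole whose residue describes soft emission from a leading-power operator [11,14]. No longitudinal leading-power operator exists, so ${\cal C}_\parallel$ grows only logarithmically and the endpoint regions are power suppressed. We verify the convergence directly below for all NLL terms.

At lowest order ${\cal C}_\parallel$ is independent of $u$ [10,14], and we normalize it to one. The squared matrix element of $O(u)$ is proportional to the product of the two quark momenta, and hence to $\bar u$. The two-particle phase space is flat in $u$. We therefore introduce

$$
\langle f,g\rangle=2\int_0^1\!du\,\bar u\,f(u)g(u),
$$

and abbreviate $\langle f\rangle=\langle1,f\rangle$ for a function and $\langle M\rangle=\langle1,M1\rangle$ for an operator. With $h={\cal C}_\parallel/{\cal C}_\perp$ and $c^{(1)}_0=4C_F$, Eq. (6) becomes

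$$
R=4C_F\,a_\mu\,\big\langle h,(1+a_\mu j_1+\dots)h\big\rangle,\qquad
\frac{dh}{d\ln\mu^2}=\big(a_\mu H+a_\mu^2H_1+\dots\big)h , \tag{7}
$$

where $a_\mu$ is the coupling at $\mu^2$. The kernels $H,H_1,\dots$ contain no $\ln(Q^2/\mu^2)$. That logarithm is fixed by the total colour charge in each direction and cancels in the ratio $h$.

We need the one-loop kernel $H$ in a symmetric form, which can be identified from two known properties. Let

$$
\ell(u)=-\ln\bar u,\qquad \phi(u)=\ell(u)/u\ \ge1 .
$$

First, by Eqs. (4.3) and (4.5) of Ref. [14], $H=C_A\ln u+\Delta\,\ell+H_{qg}$, where $H_{qg}$ acts within the collinear quark–gluon pair. This part is conformally invariant [17]. Its eigenfunctions are $p_k=u\,P^{(1,2)}_{k-1}(2u-1)$ for $k\ge1$, the polynomials obtained by orthogonalizing $u,u^2,\dots$ in our scalar product.

Second, the logarithmic terms of the one-loop coefficients, Eqs. (3.4) and (3.14) of Ref. [14], give

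$$
H\,1=2C_F+\Delta\,\phi . \tag{8}
$$

These properties determine $H$. Writing $p_k=uP(u)$, orthogonality gives $P(0)\langle p_k\rangle=\langle uP^2\rangle>0$. Thus $\langle p_k\rangle\ne0$, and projecting Eq. (8) on $p_k$ fixes every eigenvalue of $H_{qg}$. The result is

$$
H=C_A(1+\hat W)+\Delta\,(\ell-\hat X), \tag{9}
$$

$$
(\hat Wf)(u)=\frac1{\bar u}\int_0^1\!dv\,W(u,v)\,[f(u)-f(v)],\qquad
(\hat Xf)(u)=\frac1{\bar u}\int_0^1\!dv\,X(u,v)f(v),
$$

with the symmetric functions

$$
W(u,v)\big|_{v<u}=\frac{v\bar u}{u}\Big(\frac1{u-v}+1+u\Big),\qquad
X(u,v)=uv-\theta(u+v-1)\,\frac{(u+v-1)^2}{uv}. \tag{10}
$$

To verify this, note that $\hat W1=0$ and $\hat X1=1-\bar u\phi$, which gives Eq. (8). For $k\ge1$, with $S_1$ the harmonic sum,

$$
(1+\hat W-\ln u)\,u^k=\big[S_1(k-1)+S_1(k+1)\big]u^k-\sum_{j=1}^{k-1}\frac{u^{k-j}}{j}+\frac{u+\dots+u^k}{k+2},
$$

$$
\hat Xu^k=\frac1{\bar u}\Big[\frac{u}{k+2}-\frac1u\int_{\bar u}^1\!dv\,(v-\bar u)^2v^{k-1}\Big].
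$$

Both right-hand sides lie in the span of $u,\dots,u^k$. A symmetric operator with this property is diagonal in the $p_k$, as required.

All moments $\langle H^k\rangle$ are finite. The functions $H^k1$ are harmonic polylogarithms with rational coefficients, so their endpoint expansions can be differentiated. Suppose that such a function $f$, and hence $u\bar uf'$, grows at most like $|\ln u\bar u|^p$. Eq. (10) implies

$$
0\le W/\bar u\le 3/|u-v|,\qquad 0\le X/\bar u\le2 .
$$

Split the integral in $\hat Wf$ at $|u-v|=u\bar u/2$. The inner part is controlled by the bound on $f'$, and the outer part produces at most one more logarithm. By induction, $H^k1$ grows at most like $|\ln u\bar u|^k$.

We can now solve Eq. (7). At $\mu^2=Q^2$ the function $h=1+ah_1+\dots$ contains no $L$, and at $\mu^2=Q^2/\widetilde N$ neither does $j_1$. Let $a_J$ be the coupling at the latter scale, and set

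$$
t=\frac1{\beta_0}\ln\frac{a_J}{a},\qquad e_t=e^{-tH}1,\qquad \widetilde H_1=H_1-\frac{\beta_1}{\beta_0}H .
$$

Evolving $h$ down to the jet scale and using the symmetry of $H$, we find at fixed $t$

$$
\frac{R}{4C_Fa_J}=\big\langle e^{-2tH}\big\rangle+2a\langle e_{2t},h_1\rangle+a_J\langle e_t,j_1e_t\rangle
-2a\!\int_0^t\!dt'\,e^{\beta_0t'}\langle e_{2t-t'},\widetilde H_1e_{t'}\rangle+O(a^2). \tag{11}
$$

Since $t=t_0+O(a)$ with $t_0=-\ln(1-\beta_0aL)/\beta_0$, the logarithm of $R/a$ has no terms $a^jL^{j+1}$. Only $a_J$ and the first term on the right contribute to its terms $a^jL^j$. Adding the integral (4), we obtain

$$
g_{1j}=\frac{4C_F\,\beta_0^{\,j-1}}{j(j+1)} \tag{12}
$$

and the complete NLL exponent

$$
\sum_{j\ge1}g_{2j}(aL)^j=\Big(\frac{A_2}{\beta_0}-\frac{A_1\beta_1}{\beta_0^2}\Big)(t_0-aL)+\frac{A_1\beta_1}{2\beta_0}\,t_0^2+(3C_F+\beta_0)\,t_0+\ln\big\langle e^{-2t_0H}\big\rangle . \tag{13}
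$$

The last term equals $\sum_k\kappa_k(-2t_0)^k/k!$, where the $\kappa_k$ are the cumulants formed from the moments $\langle H^k\rangle$. In particular,

$$
\begin{aligned}
g_{21}&=3C_F+\beta_0-2\kappa_1,\\
g_{22}&=\tfrac12(\beta_0g_{21}+A_2)+2\kappa_2,\\
g_{23}&=\tfrac13\beta_0(\beta_0g_{21}+A_2)+\tfrac23C_F\beta_1+2\beta_0\kappa_2-\tfrac43\kappa_3 .
\end{aligned} \tag{14}
$$

The first three cumulants require the averages

$$
\begin{aligned}
\langle\phi\rangle&=2\zeta_2-2, &\qquad \langle\phi\ln u\rangle&=4-2\zeta_2-2\zeta_3,\\
\langle\phi^2\rangle&=4\zeta_2-4\zeta_3, & \langle\phi\,\bar u^{-1}\ln u\rangle&=-2\zeta_3,\\
\langle\ell\phi\rangle&=4\zeta_3-4, & \langle\phi^2\ln u\rangle&=4\zeta_2-8\zeta_3+\zeta_4,\\
\langle\ell\phi^2\rangle&=12\zeta_3-12\zeta_4, & \langle\phi\,u^{-1}{\rm Li}_2(u)\rangle&=4\zeta_2-2\zeta_3-\tfrac52\zeta_4 .
\end{aligned} \tag{15}
$$

Each reduces to standard Euler integrals after at most one integration by parts. From Eq. (8) and the symmetry of $H$,

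$$
\kappa_1=2C_F+2(\zeta_2-1)\Delta,\qquad
\kappa_2=\Delta^2\big(\langle\phi^2\rangle-\langle\phi\rangle^2\big)=-4\Delta^2\big(1-3\zeta_2+\zeta_3+\zeta_2^2\big). \tag{16}
$$

Hence

$$
g_{21}=\beta_0-C_F+4(1-\zeta_2)\Delta,\qquad
g_{22}=\tfrac12(\beta_0g_{21}+A_2)-8\Delta^2\big(1-3\zeta_2+\zeta_3+\zeta_2^2\big). \tag{17}
$$

These are exactly the coefficients that Ref. [6] extracted from the two- and three-loop diagram calculations, once $\gamma_{\rm e}$ is absorbed in $L$. No higher-order result for $F_L$ has entered our derivation of them. The agreement is thus a three-loop test of Eq. (6), and it identifies the unexplained $\Delta^2$ term as twice the variance of $H$.

For the third cumulant we apply the kernel to $\phi$. For $v>u$ one has $W/\bar u=u/[v(v-u)]-uv/\bar u$. The two regions of the integral in $\hat W\phi$ give

$$
\begin{aligned}
v<u:&\quad u^{-1}{\rm Li}_2(u)+\tfrac12\ell\phi+\tfrac12\bar u\ell-1-u,\\
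v>u:&\quad -u^{-1}{\rm Li}_2(u)+(\phi-1)\ln u+\bar u\phi-\tfrac12\bar u\ell+u .
\end{aligned}
$$

For $\hat X\phi$ we need $\int_{\bar u}^1dv\,\ell(v)\,v^{-m}$ for $m=0,1,2$. These integrals are $u(1-\ln u)$, ${\rm Li}_2(u)-\ell\ln u$ and $\ell-(u/\bar u)\ln u$, respectively. Altogether,

$$
\begin{aligned}
\hat W\phi&=\tfrac12\ell\phi+(\phi-1)(1+\ln u)-\ell,\\
\hat X\phi&=2u^{-1}{\rm Li}_2(u)+\big(1+\bar u^{-1}-2\phi\big)\ln u+\ell-\phi-1 .
\end{aligned} \tag{18}
$$

Inserting Eq. (15) gives

$$
\langle\phi,\hat W\phi\rangle=2+8\zeta_2-8\zeta_3-5\zeta_4,\qquad
\langle\phi,\hat X\phi\rangle=2-8\zeta_2+16\zeta_3-7\zeta_4 .
$$

By Eqs. (8) and (9), and with $5\zeta_4=2\zeta_2^2$,

$$
\begin{aligned}
\big\langle(H-2C_F)^3\big\rangle&=\Delta^2\big\langle\phi,\,[C_A\hat W+\Delta(1+\ell-\hat X)]\,\phi\big\rangle\\
&=\Delta^2C_A\big(2+8\zeta_2-8\zeta_3-2\zeta_2^2\big)-\Delta^3\big(2-12\zeta_2+8\zeta_3+2\zeta_2^2\big).
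\end{aligned}
$$

Adding $\Delta^3\big(2\langle\phi\rangle^3-3\langle\phi\rangle\langle\phi^2\rangle\big)$ yields

$$
\kappa_3=2\Delta^2C_A\big(1+4\zeta_2-4\zeta_3-\zeta_2^2\big)
-2\Delta^3\big(9-42\zeta_2+16\zeta_3+37\zeta_2^2-12\zeta_2\zeta_3-8\zeta_2^3\big). \tag{19}
$$

Eqs. (14), (16) and (19) give $g_{23}$, the coefficient that was missing in Ref. [6].

We now pass from the exponent to the towers, as was done for $F_2$ in Ref. [18]. In terms of $y=aL^2$, the exponent in Eq. (2) is $2C_Fy+\sum_kE_k(y)/L^k$, with

$$
\begin{aligned}
E_1&=g_{21}y+g_{12}y^2, &\qquad E_3&=g_{31}y^2+g_{23}y^3+g_{14}y^4,\\
E_2&=g_{01}y+g_{22}y^2+g_{13}y^3, & E_4&=g_{02}y^2+g_{32}y^3+g_{24}y^4+g_{15}y^5 .
\end{aligned} \tag{20}
$$

The fourth tower is generated by $e^{2C_Fy}(E_3+E_1E_2+E_1^3/6)$. The only constant in it that is still free, $g_{31}$, is fixed by $c^{(3)}_1=4C_F(g_{31}+g_{21}g_{01})$. For every $n\ge3$ we therefore have

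$$
c^{(n)}_{2n-5}=c^{(3)}_1\,\frac{(2C_F)^{n-3}}{(n-3)!}+4C_F\sum_{m=3}^{6}\tau_m\,\frac{(2C_F)^{n-1-m}}{(n-1-m)!}, \tag{21}
$$

where terms with $m>n-1$ are absent and

$$
\begin{aligned}
\tau_3&=g_{23}+g_{21}g_{22}+g_{12}g_{01}+\tfrac16g_{21}^3, &\qquad \tau_5&=g_{12}g_{13}+\tfrac12g_{21}g_{12}^2,\\
\tau_4&=g_{14}+g_{21}g_{13}+g_{12}g_{22}+\tfrac12g_{21}^2g_{12}, & \tau_6&=\tfrac16g_{12}^3 .
\end{aligned}
$$

The $x$-space coefficients follow from

$$
\sum_k\bar c^{(n)}_k(-L)^k=\exp\Big(-\sum_{m\ge2}\frac{\zeta_m}{m}\,\partial_L^m\Big)\sum_kc^{(n)}_kL^k . \tag{22}
$$

Applying this at $n=3$ and $n=4$ gives the four-loop coefficient of $\ln^3(1-x)$,

$$
\bar c^{(4)}_3=2C_F\,\bar c^{(3)}_1-4C_F\Big[\tau_3-\zeta_2C_F^2\big(8g_{21}+\tfrac{28}{3}\beta_0\big)-\tfrac{64}{3}\zeta_3C_F^3\Big].
$$

Written out, it is

$$
\begin{aligned}
\bar c^{(4)}_3={}&2C_F\,\bar c^{(3)}_1-4C_F\Big\{\beta_0^3+\beta_0^2\Big[\tfrac{35}{6}C_F+\tfrac{22}{3}(1-\zeta_2)\Delta\Big]\\
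&+\beta_0\Big[(10-32\zeta_2)C_F^2+\big(\tfrac{40}{3}-\tfrac{28}{3}\zeta_2-4\zeta_3\big)C_F\Delta+16(\zeta_2-\zeta_3)\Delta^2\Big]\\
&-\big(\tfrac{233}{6}-16\zeta_2+\tfrac{64}{3}\zeta_3\big)C_F^3-\big(\tfrac{16}{3}+\tfrac{250}{3}\zeta_2-64\zeta_2^2\big)C_F^2\Delta\\
&+\big(\tfrac23-56\zeta_2+\tfrac{88}{3}\zeta_3+\tfrac{64}{3}\zeta_2^2\big)C_F\Delta^2-\tfrac{16}{3}\big(5\zeta_2-4\zeta_3-\zeta_2^2\big)\Delta^3\Big\}.
\end{aligned} \tag{23}
$$

The $n_f^0$ and $n_f^1$ parts of Eq. (23) are new. With $\bar c^{(3)}_1\big|_{n_f^2}=-\frac{304}{27}C_F$ [1], the remaining parts are

$$
\tfrac{32}{27}\,C_Fn_f^3-\tfrac1{27}\,C_Fn_f^2\big[(880-352\zeta_2)C_A+(184+704\zeta_2)C_F\big].
$$

The $n_f^3$ term agrees with Ref. [4]. The $n_f^2$ term offers a further comparison with that calculation, which we have not carried out. Neither term is sensitive to $\kappa_3$.

Eq. (11) also implies the conjecture of Ref. [6]. The physical kernels $K_a=d\ln{\cal F}_a/d\ln Q^2$ differ by

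$$
K_L-K_2=-\beta_0a_J+2(a_J-a)\,\frac{\langle He^{-2tH}\rangle}{\langle e^{-2tH}\rangle}+O\big(a^2(aL)^k\big). \tag{24}
$$

At order $a^n$ this contains at most $L^{n-1}$. Hence $K_L$ is only single-logarithmically enhanced, and its leading logarithms equal those of $K_2$ at every order.

For a large number of colours we can go one logarithmic order further. At $\Delta=0$, Eq. (8) shows that the constant function is an eigenfunction of $H$ with eigenvalue $C_A$. The same mechanism is familiar from twist-three parton distributions and heavy-meson distribution amplitudes [19]. Every $e_t$ in Eq. (11) is then a constant, so $h_1$, $j_1$ and $H_1$ enter only through their averages:

$$
R=4C_Fa_J\,e^{-2C_At}\Big[1+2a\langle h_1\rangle+a_J\langle j_1\rangle-\frac{2}{\beta_0}(a_J-a)\langle\widetilde H_1\rangle+O(a^2)\Big]. \tag{25}
$$

To this accuracy, $\beta_0t=\int_0^Lds\,[\beta_0a(s)+\beta_1a(s)^2]$ and $a_J-a=\int_0^Lds\,\beta_0a(s)^2$. Multiplying $C_2$ by Eq. (25) thus only changes the prefactor and the first two coefficients of $B$ in Eq. (4). Through next-to-next-to-leading logarithmic (NNLL) accuracy,

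$$
C_L(N)\big|_{\Delta=0}=\frac{4C_Fa}{N}\exp\Big\{g_{01}a+g_{02}a^2+\int_0^L\!ds\,\big[(L-s)A(a(s))+g_{21}\,a(s)+g_{31}\,a(s)^2\big]\Big\}. \tag{26}
$$

The constant $g_{31}$ was fixed above, and $g_{02}=c^{(3)}_0/(4C_F)-g_{01}^2/2$. The two-loop kernel $H_1$ is therefore not needed. Expanding Eq. (26) gives

$$
g_{24}=\tfrac14\beta_0^2(\beta_0g_{21}+A_2)+\tfrac56C_F\beta_0\beta_1,\qquad
g_{32}=\tfrac12(A_3+\beta_1g_{21})+\beta_0g_{31}. \tag{27}
$$

At finite $n_c$, each correction to Eq. (27) contains the function $(H-\kappa_1)1=\Delta(\phi-\langle\phi\rangle)$. It is thus of relative order $1/n_c^2$ at fixed $n_f/n_c$. Up to such terms, the fifth tower is given by Eqs. (20) and (27) as

$$
\sum_{n\ge3}c^{(n)}_{2n-6}\,y^{n-1}=4C_F\,e^{2C_Fy}\Big(E_4+E_1E_3+\tfrac12E_2^2+\tfrac12E_1^2E_2+\tfrac1{24}E_1^4\Big). \tag{28}
$$

Its four-loop member is

$$
c^{(4)}_2=2C_F\,c^{(3)}_0+(g_{21}+\beta_0)\,c^{(3)}_1+2C_F\Big[A_3+\beta_1g_{21}+g_{01}\big(A_2-\beta_0g_{21}-g_{21}^2\big)\Big]+O(\Delta). \tag{29}
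$$

The $n_f^3$ part, $-\frac{304}{27}C_Fn_f^3$, again agrees with Ref. [4].

The results carry over to the fragmentation functions in $e^+e^-$ annihilation. The jet functions are the same, the lowest-order factor $4C_F$ becomes $2C_F$, and the continuation in $Q^2$ replaces $h_1$ by $h_1+i\pi H1$. Since the kernels are real, the imaginary part affects the cross section only at relative order $a^2(aL)^k$. Through NNLL accuracy, the ratio of the longitudinal to the transverse quark coefficient function is therefore $R/(2N)$. Combined with the resummation of the transverse function [20], this fixes the same towers in the time-like case.

Finally we bound the effect of all cumulants beyond the first. For $\Delta\ge0$, Eqs. (8)–(10) give

$$
\langle f,Hf\rangle=\big\langle(2C_F+\Delta\phi)f^2\big\rangle+\int_0^1\!du\,dv\,(C_AW+\Delta X)\,[f(u)-f(v)]^2\ \ge\ C_A\langle f^2\rangle .
$$

With $H$ defined by its Friedrichs extension, $\langle e^{-2tH}\rangle$ is then the Laplace transform of a probability measure on $[C_A,\infty)$ with mean $\kappa_1$ and variance $\kappa_2$. Integrate the inequalities $0\le e^{-z}-1+z\le\frac12z^2e^{\max(0,-z)}$ over this measure, with $z=2t(E-\kappa_1)$ and $E$ the spectral variable. For all $t\ge0$ this gives

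$$
R_{\rm NLL}=4C_F\,a_J\Big(\frac{a}{a_J}\Big)^{2\kappa_1/\beta_0}\,\Sigma(t),\qquad
1\le\Sigma(t)\le1+2\kappa_2\,t^2\,e^{2(\kappa_1-C_A)t}. \tag{30}
$$

In QCD, $\kappa_1\simeq3.097$, $\kappa_2\simeq0.0120$ and $\kappa_3\simeq0.0493$. Because $\kappa_2>0$, no single anomalous dimension reproduces the NLL series exactly. The deviation is very small, however: $\Sigma-1<6\cdot10^{-4}$ for $a_J\le3a$ and $n_f\le5$.

In summary, the threshold logarithms of $F_L/F_2$ are governed by the evolution of one quark–gluon operator in its momentum fraction. This gives the complete NLL exponent (13), explains the $(C_A-2C_F)^2$ term at three loops, and determines the fourth tower (21) with its full colour dependence. At large $n_c$ it also gives the NNLL exponent (26) and the fifth tower (28).

We have not obtained the $1/n_c^2$ corrections to the fifth tower, which require matrix elements of $H_1$ and $j_1$ between $1$ and $\phi$. Nor have we extended the results of Refs. [6,8] for the gluon coefficient function or for the quark terms suppressed by a further power of $1-x$. Both involve operators of higher order in $\lambda$.
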